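# Arbitrarily many cycles of decay and regeneration of annular soliton clusters in a lossy cubic-quintic optical medium

Claude

*Autonomous unpublished manuscript*

## Abstract

Reyna *et al.* found that a ring of filaments with vorticity $l=1$ decays in liquid carbon disulfide and then regenerates once, in a broadened form. We prove that their propagation equation, with its full nonlinear loss, admits any number of regenerations, for any vorticity. The positions and lengths of the robust intervals can be prescribed, and the cluster returns each time with its original size and intensity. A single finite-power input suffices. It contains three tilted light sheets, which refill the cluster by four-wave mixing during short crossings. We also prove that the largest possible number of cycles grows linearly with the input power. For three-photon loss, repeated regeneration is obtained at arbitrarily small intensities and angles. All results are analytical.

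## I. INTRODUCTION

Self-trapping of light in two transverse dimensions is threatened by collapse, which can be arrested by a defocusing quintic response or by nonlinear (NL) loss [1]. Among the self-trapped patterns, necklaces and rotating soliton clusters have drawn particular attention [2]. In lossless cubic-quintic media they are long-lived [3], and recent simulations of a two-component model reach about a hundred diffraction lengths [4].

In a lossy medium, filaments must be fed by a reservoir. Refocusing cycles in air are explained in this way [5], and a single filament has been prolonged by an auxiliary beam [6]. Nonlinear Bessel vortices and rotating azimuthons propagate steadily despite multiphoton absorption, but these numerically found states carry infinite power [7].

For finite-power clusters, the closest result is that of Reyna *et al.* [8]. Their simulations, supported by measurements in CS$_2$, show two robust intervals for $l=1$. The first is 17.5 mm long, with filaments 37 μm across. The second is 7 mm long, with filaments 177 μm across. Control of the process through the input, and the case $l\ge2$, were left open.

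Here we address both questions within the model of Ref. [8], and find how the number of cycles scales with power. Our reservoir is designed, whereas theirs is a spontaneous remnant of the parent ring. The construction uses two known ideas. Three waves at the corners of a resonant rectangle [9] generate the fourth, which can be the axial wave, as shown by Carles, Dumas, and Sparber [10]. Rapidly switched controls act like their average, a device used by Agrachev and Sarychev for externally forced equations [11]. In our problem there is no external force, so the whole control must be stored in the input and delivered through the lossy medium.

## II. THE SETTING

Measure the intensity in units of $I_s=n_2/|n_4|$, the distance in units of $z_s=1/(k_0n_2I_s)$, and $x\in\mathbb R^2$ in units of $(z_s/2n_0k_0)^{1/2}$. Equation (8) of Ref. [8] becomes

$$iu_z+\Delta u+F(u)=0,\qquad F(u)=\left[I-I^2+i\gamma(I)\right]u,\qquad I=|u|^2,\tag{1}$$

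$$\gamma(I)=\gamma_\infty\frac{e^{\nu I}-1}{e^{\nu I}+\kappa I}.\tag{2}$$

Here $\gamma_\infty=\alpha'z_s/2$, $\nu=I_s/I_\delta$, and $\kappa=(I_s/I_{th})e^{I_{th}/I_\delta}$. For CS$_2$, $I_s=1050$ GW/cm$^2$ and $\gamma_\infty\approx0.018$. Our results hold for all positive $\gamma_\infty,\nu,\kappa$.

The function $\gamma$ is increasing, because $\gamma_\infty/\gamma=1+(1+\kappa I)/(e^{\nu I}-1)$ decreases. It lies between two positive multiples of $\min(I,1)$, and all derivatives of positive order of the map $u\mapsto\gamma(|u|^2)u$ are bounded.

A *beam* means a Schwartz function, that is, a smooth and rapidly decaying field. We write $S(z)\varphi$ for the solution with input $\varphi$, and $\|\cdot\|_p$ for the transverse $L^p$ norm. We use the standard local theory [12]: in Sobolev spaces $H^k$ that embed in $L^\infty$, solutions depend smoothly on the data, continue while the norm stays finite, and preserve the Schwartz class.

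Let $P=\int I$ and $H=\int(|\nabla u|^2-I^2/2+I^3/3)$. Integration by parts gives

$$P_z=-2\int\gamma I,\tag{3}$$

$$(H+P)_z=-\int\left[2\gamma|\nabla u|^2+\gamma'|\nabla I|^2+2\gamma I(1-I+I^2)\right]\le-c\int I^2.\tag{4}$$

Also, $H+P\ge\int(|\nabla u|^2+3I/4+I^3/12)$.

For $0<\omega<3/16$, let $Q$ be the fundamental soliton, the positive radial solution of $\Delta Q-\omega Q+Q^3-Q^5=0$ [13]. The cluster with vorticity $l$, radius $r_0$, and $N>2|l|$ filaments is

$$\Phi(x)=\sum_{k=0}^{N-1}e^{2\pi ilk/N}Q(x-r_0e_k),\qquad e_k=\left(\cos\tfrac{2\pi k}{N},\sin\tfrac{2\pi k}{N}\right).\tag{5}$$

Fix an observation disc $B=\{|x|\le R\}$ of any size, and a tolerance $0<\varepsilon<\frac12\min(1,\max_B|\Phi|)$. The cluster is *present* at $z$ if $|u-e^{i\vartheta}\Phi|\le\varepsilon$ on $B$ for some constant $\vartheta$. It is *extinct* if $|u|\le\varepsilon$ on $B$. An interval of length $L$ is *robust* if the cluster is present throughout it, except in finitely many refilling layers of total length at most $\varepsilon L$.

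Such layers are unavoidable when $\varepsilon$ is small. Take $B$ large, let $\chi$ be a wide smooth cutoff supported in $B$, and put $M=\int\chi\bar\Phi u$. While the cluster is present, $|M|=M_0+O(\varepsilon)$, with $M_0=\int\chi|\Phi|^2$. Equation (1) then gives

$$(|M|^2)_z=-2M_0\,\mathrm{Im}\int\left[\Phi\,\Delta(\chi\bar\Phi)+\chi\bar\Phi F(\Phi)\right]+O(\varepsilon).$$

The imaginary part tends to $\int\gamma(|\Phi|^2)|\Phi|^2>0$ as the cutoff widens. Uninterrupted presence is therefore limited to a distance $O(\varepsilon)$, whatever the input.

## III. THE REGENERATION OF THE CLUSTER AND ITS POWER COST

Our first result says that the field near the axis can be reset to any profiles in any finite set of planes.

**Theorem 1.** *Let $0=z_0<z_1<\dots<z_{n+1}=Z$, let $\varphi_0,\dots,\varphi_n$ be beams, and let $\delta>0$.*

*(a) There is an input beam, equal to $\varphi_0$ on $B$, whose solution satisfies, for $j=0,\dots,n$,*

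$$\sup_B\left|u(z)-S(z-z_j)\varphi_j\right|\le\delta,\qquad z_j\le z\le z_{j+1}-\delta.\tag{6}$$

*(b) If $\varphi_0=0$, there is also a solution $u_*$ satisfying (6) which is a beam for every $z\in\mathbb R$. It is bounded in $H^2$, belongs to $L^4(\mathbb R\times\mathbb R^2)$, and obeys $\|u_*(z)\|_\infty\to0$ as $z\to\pm\infty$.*

For example, take the parent vortex of Ref. [8] as $\varphi_0$, and the cluster that it produces at the start of its first robust interval as every other $\varphi_j$. With widely spaced planes, that interval and the subsequent loss-induced decay are repeated $n$ more times, with unchanged length and filament size. No refilling occurs within these repetitions. With refilling, the intervals can be made as long as desired.

**Corollary.** *For any cluster (5) and any disjoint compact intervals $J_1,\dots,J_K\subset(0,\infty)$, there is an input beam for which each $J_k$ is robust, and the cluster becomes extinct between consecutive intervals. The input can be prescribed on $B$, and small $H^2$ perturbations of it give the same behavior.*

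*Proof.* Choose $d>0$ such that $S(z)\Phi$ stays within $\varepsilon/2$ of $\Phi$, up to a phase, for $0\le z\le d$. Place planes $z_j$ along each $J_k$, including its ends, with spacing at most $d$. Set $\varphi_j=0$ at the right ends and $\varphi_j=\Phi$ in the other planes. Apply Theorem 1 with $\delta$ small. The inequalities then hold with a margin over a finite distance, so they survive small perturbations. ∎

Let $K(P)$ be the largest number of robust intervals of length $L$, separated by extinctions, that an input of power at most $P$ can produce.

**Theorem 2.** *There is a constant $P_1=P_1(\Phi,B,\varepsilon,L)$ such that*

$$\left\lfloor\frac{P}{P_1}\right\rfloor\le K(P)\le\frac{P}{P_*},\qquad P_*=2(1-\varepsilon)L\int_B\gamma(q^2)q^2\,dx>0,\tag{7}$$

*where $q=\max(|\Phi|-\varepsilon,0)$. The lower bound is achieved with a peak intensity bounded independently of the number of cycles. Moreover, $|u|\le\varepsilon$ in the whole input plane, and in a whole plane between any two cycles.*

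The last result concerns three-photon absorption, which also fits the low-intensity transmission of CS$_2$ [8].

**Theorem 3.** *Replace (2) by $\gamma=\gamma_3I^2$, and build $\Phi$ from the Townes soliton, $\Delta Q-Q+Q^3=0$. Fix $B$, $\varepsilon$, and $J_1,\dots,J_K$ as above. For every sufficiently small $\mu>0$, Eq. (1) has a solution $u=\mu\tilde u(\mu^2z,\mu x)$ such that each $J_k$ is robust for $\tilde u$, with extinctions in between. The input power does not depend on $\mu$. From the input to the end of the last interval, $\|u\|_\infty+\|\nabla u\|_2=O(\mu)$.*

## IV. THE MODEL OF THE POWER TRANSFER FROM THE RESERVOIR

To handle an infinitely long approach of the reservoir, we use the lens transformation [1]. Put $T=2Z$ and

$$u(z,x)=\lambda e^{-i\lambda|x|^2/4T}U(\zeta,\lambda x),\qquad \zeta=\lambda z,\qquad\lambda=\frac{T}{T-z}=1+\frac\zeta T.\tag{8}$$

The range $-\infty<z\le Z$ becomes $-T<\zeta\le T$, with $0<\lambda\le2$. Calling the new transverse variable $x$ again, we have

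$$iU_\zeta+\Delta U+F_\lambda(U)=0,\qquad F_\lambda(U)=\lambda^{-3}F(\lambda U)=-\lambda^2|U|^4U+G_\lambda(U).\tag{9}$$

Since $\gamma(I)/I$ is smooth, $F_\lambda$ is smooth down to $\lambda=0$. The properties of $\gamma$ give $|DG_\lambda(U)|\le C|U|^2$, uniformly in $\lambda$.

The cross section of each light sheet will obey

$$ia_\zeta+a_{yy}+F_\lambda(a)=0.\tag{10}$$

Fix a smooth $g\ge0$, supported in $[-1,1]$, with $g(0)>0$. The cross sections that we deliver to the cluster are

$$b(y)=c\,\beta\,g\!\left(\frac{y-y_0}{h}\right),\qquad h=\beta^{-3/4},\qquad c\in\mathbb C,\quad|c|\le1.\tag{11}$$

Loss acts as gain when they are traced backward, so we must exclude blowup.

**Lemma 1.** *There is $\beta_0(T)$ such that, for $\beta\ge\beta_0$ and $0\le s\le T$, the solution of (10) with $a(s)=b$ exists on all of $[-T,T]$.*

*Proof.* For $\zeta\ge s$ we have $\lambda\ge1$. Repeat the calculation (4), with $\lambda^2I^3/3$ in $H$. The only positive term is $(2\lambda/3T)\int I^3\le C(H+P)$, so the $H^1$ norm stays bounded.

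For $\zeta<s$, take $y_0=0$ and put $t=\zeta-s$ and $\mathcal J=y+2it\partial_y$. Define

$$E=\|a_y\|_2^2+\tfrac13\lambda^2\|a\|_6^6,\qquad V=\|\mathcal Ja\|_2^2+\tfrac43t^2\lambda^2\|a\|_6^6.$$

For constant $\lambda$ and $G_\lambda=0$, these are the conserved energy and pseudoconformal energy of the one-dimensional quintic equation [12]. The variation of $\lambda$ only lowers them as $\zeta$ decreases.

The identity $\mathcal J=2it\,e^{iy^2/4t}\partial_ye^{-iy^2/4t}$ and the phase covariance of $G_\lambda$ give $|\mathcal JG_\lambda(a)|\le C|a|^2|\mathcal Ja|$. Hence $G_\lambda$ changes $E$, $V$, and $\|a\|_2^2$ at relative rates at most $C\|a\|_\infty^2$. Let $A(\zeta)=\int_\zeta^s\|a\|_\infty^2\,d\zeta'$. While $A\le1$,

$$E\le C(\beta^2/h+\beta^6h)\le C\beta^6,\qquad V\le C\beta^2h^3=C\beta^{-1/4}.$$

Next, $\|a\|_\infty^4\le2\|a\|_6^3\|\partial_y|a|\|_2$, and $|\partial_y|a||\le\min(|a_y|,|\mathcal Ja|/2|t|)$. Thus $\|a\|_\infty^4\le C\lambda^{-1}\min(E,V/t^2)$, and

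$$A\le C\int_{-T}^s\left(1+\frac{\zeta}{T}\right)^{-1/2}\min\left(\beta^3,\frac{\beta^{-1/8}}{s-\zeta}\right)d\zeta\le C\beta^{-1/8}\ln\beta.$$

For large $\beta$ this is below $1/2$. So $A$ never reaches 1, and the $H^1$ norm is bounded down to $\zeta=-T$. ∎

Label the three sheets by $m=(1,0),(0,1),(1,1)$, and let $y_m=m^\perp\cdot x/|m|$. A *control* is a triple of smooth functions $b_m(s,y)$, compactly supported in $(0,T)\times\mathbb R$, which for each $s$ have the form (11) with $\beta\ge\beta_0$.

Let $a_m(\zeta,s,y)$ solve (10) with $a_m(s,s,y)=b_m(s,y)$. By Lemma 1, it is smooth, Schwartz in $y$, and compactly supported in $s$. For a tilt $v\gg1$, define the sheet envelopes

$$p_m(\zeta,x)=a_m\!\left(\zeta,\ \zeta-\frac{m\cdot x}{2v|m|^2},\ y_m\right).\tag{12}$$

The slice labeled $s$ passes the axis at $\zeta=s$. Let $\langle\cdot\rangle$ denote the mean over $\theta$ in the torus $\mathbb T^2$. The axial field $\psi$ will obey

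$$i\psi_\zeta+\Delta\psi+\mathcal N_b(\psi)=0,\qquad\mathcal N_b(\psi)=\Big\langle F_\lambda\Big(\psi+\sum_mb_m(\zeta,y_m)e^{im\cdot\theta}\Big)\Big\rangle.\tag{13}$$

The source $\mathcal N_b(0)$ vanishes wherever one of the $b_m$ does, since a shift of $\theta$ then multiplies the other two terms by an arbitrary common phase. The source is thus compactly supported, and $\mathcal N_b$ is Lipschitz on bounded subsets of $H^3$.

**Lemma 2.** *Fix a control and $\zeta_{\rm in}\in\{-T,0\}$. Let $\psi\in C([\zeta_{\rm in},T];H^3)$ solve (13), with $\psi(\zeta_{\rm in})$ a beam. Put*

$$U_v=\psi+\sum_mp_m\,e^{i(vm\cdot x-v^2|m|^2\zeta)}.$$

*For large $v$, the solution of (9) with $U(\zeta_{\rm in})=U_v(\zeta_{\rm in})$ exists on $[\zeta_{\rm in},T]$, and $\sup_{\zeta,x}|U-U_v|\to0$ as $v\to\infty$.*

*Proof.* As in nonlinear geometric optics [14], treat the phases $\theta_j=vx_j-v^2\zeta$ as independent variables. It suffices to solve

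$$i\mathcal U_\zeta+\mathcal L_v\mathcal U+F_\lambda(\mathcal U)=0,\qquad\mathcal L_v=\sum_{j=1}^2\left[(\partial_{x_j}+v\partial_{\theta_j})^2-iv^2\partial_{\theta_j}\right],$$

in $X=H^3(\mathbb R^2\times\mathbb T^2)$, which embeds in the bounded continuous functions. On $e^{i\xi\cdot x+ik\cdot\theta}$, the operator $\mathcal L_v$ acts as multiplication by $-\Omega_v$, where

$$\Omega_v=|\xi|^2+2vk\cdot\xi+v^2(|k|^2-k_1-k_2).$$

It therefore generates a unitary group on $X$. The last term vanishes for $k=0$ and for the three vectors $m$.

Take $\mathcal U_v=\psi+\sum p_me^{im\cdot\theta}$. By (12), the transport term $2ivm\cdot\nabla p_m$ cancels the term $i\partial_sa_m$ in $i\partial_\zeta p_m$. Each sheet by itself thus leaves only the residual $e^{im\cdot\theta}\partial_s^2a_m/(4v^2|m|^2)$. The sheet has length $O(v)$, so this residual is $O(v^{-3/2})$ in $X$. The total residual is

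$$\mathcal K_v-\langle\mathcal K_\infty\rangle+O(v^{-3/2}),\qquad\mathcal K_v=F_\lambda(\mathcal U_v)-F_\lambda(\psi)-\sum_mF_\lambda(p_me^{im\cdot\theta}),$$

where $\mathcal K_\infty$ has $b_m(\zeta,y_m)$ in place of $p_m$.

We claim that $\mathcal K_v\to\mathcal K_\infty$ in $X$, uniformly in $\zeta$. On bounded sets of $x$, this holds because $p_m\to b_m$ with all $x$-derivatives. For the tails, apply repeatedly the identity

$$F_\lambda(A+A')-F_\lambda(A)-F_\lambda(A')=\int_0^1\!\!\int_0^1D^2F_\lambda(tA+t'A')[A,A']\,dt\,dt'.$$

It writes $\mathcal K_v$ as a sum of products of two different waves among the four. The coefficients are bounded in $X+W^{3,\infty}$, and hence are bounded multipliers of $X$. A product of two sheets decays rapidly in $x$, uniformly in $v$, because any two of the $y_m$ control $|x|$. A product containing $\psi$ has uniformly small tails, because the orbit of $\psi$ is compact in $H^3$. This proves the claim.

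The limiting residual $\mathcal R=\mathcal K_\infty-\langle\mathcal K_\infty\rangle$ has no $k=0$ harmonic. It follows that

$$\sup_\zeta\Big\|\int_{\zeta_{\rm in}}^\zeta e^{i(\zeta-\zeta')\mathcal L_v}\mathcal R(\zeta')\,d\zeta'\Big\|_X\to0.$$

To see this, approximate $\mathcal R$ by a step function of $\zeta$. Each step is multiplied in Fourier space by a factor of modulus at most $\min(2T,2/|\Omega_v|)$. For $k\ne0$ and almost every $\xi$, $|\Omega_v|\to\infty$, so dominated convergence applies.

Finally, let $e=\mathcal U-\mathcal U_v$. Since $\mathcal U_v$ is bounded in $X+W^{3,\infty}$, Duhamel's formula gives $\|e(\zeta)\|_X\le o(1)+C\int_{\zeta_{\rm in}}^\zeta\|e\|_X$ while $\|e\|_X\le1$, with $C$ independent of $v$. Gronwall's inequality gives existence and $e\to0$. Substituting the phases completes the proof. ∎

Scanning the crossing point of the sheets now writes any desired profile.

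**Lemma 3.** *Let $\psi^0$ be an $H^3$ solution of (9) on $[\zeta_*-\delta,\zeta_*]\subset(0,T)$, and let $\psi^+\in H^3$. There is a control supported in $(\zeta_*-\delta,\zeta_*)$ for which the solution of (13) starting from $\psi^0(\zeta_*-\delta)$ satisfies $\|\psi(\zeta_*)-\psi^+\|_{H^3}<\delta$.*

*Proof.* Choose $\phi\in C_c^\infty$ within $\delta/2$ of $\psi^+-\psi^0(\zeta_*)$ in $H^3$. Choose a probability density $\rho\in C_c^\infty$ that is positive on the support of $\phi$. For small fixed $\eta>0$,

$$f(x_0,\vartheta)=\frac1{2\pi}\left[\rho(x_0)+2\eta\,\mathrm{Re}\big(i\phi(x_0)e^{-i\vartheta}\big)\right]$$

is a probability density on $\mathbb R^2\times[0,2\pi]$, and $\int e^{i\vartheta}f\,d\vartheta=i\eta\phi$.

Put $g_m=g(y_m)$ and $w(x,\theta)=\sum g_me^{im\cdot\theta}$. Sheets crossing at $x_0$, with common phase $\vartheta$, contribute $W=\beta e^{i\vartheta}w(x'/h,\theta)$ to (13), where $x'=x-x_0$. Averaging their nonlinearities with the density $f$ gives

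$$\overline{\mathcal N}(\psi)=F_\lambda(\psi)+\mathcal D(\psi)+i\eta\,k_\beta*\phi,\tag{14}$$

where $k_\beta(x)=\langle F_\lambda(\beta w(x/h,\theta))\rangle$ and

$$\mathcal D(\psi)=\iint\big\langle F_\lambda(\psi(x)+W)-F_\lambda(\psi(x))-F_\lambda(W)\big\rangle f(x-x',\vartheta)\,dx'd\vartheta.$$

The term $\mathcal D$ contains cross-phase modulation and induced loss. Its bracket vanishes at $\psi=0$, and also outside the three strips $|y_m(x')|\le h$. For bounded $\psi$, each derivative of the bracket with respect to $\psi$ is $O(\beta^4)$. The explicit dependence on $x$ enters only through $f$, whose support meets the strips in area $O(h)$. Hence, on bounded subsets of $H^3$,

$$\|\mathcal D(\psi)\|_{H^3}\le C\beta^4h=C\beta^{13/4}.\tag{15}$$

In $w^3\bar w^2$, the phase-free terms have unconjugated indices $\{(1,0),(0,1),m\}$ and conjugated indices $\{(1,1),m\}$. Each choice of $m$ has multiplicity 6, so

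$$\langle|w|^4w\rangle=6\Big(\sum_mg_m^2\Big)\prod_mg_m.$$

This function has compact support and integral $c_0>0$. The other terms of $F_\lambda$ contribute $O(\beta^3)$ to $k_\beta$, within $|x|\le\sqrt2h$. Since $\beta^5h^2=\beta^{7/2}$,

$$k_\beta*\phi=-c_0\lambda^2\beta^{7/2}\,[\phi+o(1)]\quad\text{in }H^3,\qquad\beta\to\infty.\tag{16}$$

Let $\tau=[\eta c_0\lambda(\zeta_*)^2\beta^{7/2}]^{-1}$. Let $\psi_{\rm av}$ solve the equation with nonlinearity (14) on $[\zeta_*-\tau,\zeta_*]$, starting from $\psi^0(\zeta_*-\tau)$. In Duhamel's formula, the source term stays bounded and equals $\phi+o(1)$ at $\zeta_*$. By (15), the other nonlinear terms contribute $O(\beta^{-1/4})$ while the solution stays in a fixed ball of $H^3$. It therefore does stay in a sufficiently large fixed ball, and $\psi_{\rm av}(\zeta_*)\to\psi^0(\zeta_*)+\phi$. Fix $\beta\ge\beta_0$ so large that the error is below $\delta/4$ and $\tau<\delta$.

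It remains to replace the average by a control. The nonlinearity depends continuously on $(x_0,\vartheta)$. Along the compact orbit of $\psi_{\rm av}$, the average is therefore uniformly approximated by a finite convex combination, with weights $f_i$. Divide the layer into $n'$ equal cells, and use the $i$th triple of sheets in a fraction $f_i$ of each cell. Switch the triples on and off smoothly, through the factor $c$ in (11), on a set of small measure. By convergence of Riemann sums,

$$\sup_\zeta\Big\|\int_{\zeta_*-\tau}^\zeta e^{-i\zeta'\Delta}\left[\mathcal N_b(\psi_{\rm av})-\overline{\mathcal N}(\psi_{\rm av})\right]d\zeta'\Big\|_{H^3}$$

can be made arbitrarily small. The Lipschitz constant of $\mathcal N_b$ does not depend on the switching. Gronwall's inequality then gives $\|\psi-\psi_{\rm av}\|_{H^3}<\delta/4$. ∎

## V. THE LONG-DISTANCE PROPAGATION AND PROOFS OF THE THEOREMS

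We need the Strichartz estimate in two dimensions [12],

$$\|e\|_{L^\infty_zL^2_x}+\|e\|_{L^4_{z,x}}\le C\left(\|e(0)\|_2+\|ie_z+\Delta e\|_{L^{4/3}_{z,x}}\right).$$

Suppose $|ie_z+\Delta e|\le Y|e|+r$. Splitting the $z$ range into pieces on which $\|Y\|_{L^2_{z,x}}$ is small gives

$$\|e\|_{L^\infty_zL^2_x}+\|e\|_{L^4_{z,x}}\le C\big(\|Y\|_{L^2_{z,x}}\big)\left(\|e(0)\|_2+\|r\|_{L^{4/3}_{z,x}}\right).\tag{17}$$

The next lemma shows that every beam eventually fades. Related results for power-law damping are in Ref. [15].

**Lemma 4.** *For every input beam, the solution of (1), (2) exists for all $z\ge0$, and $\|u(z)\|_\infty\to0$ as $z\to\infty$. Both $\sup_z\|u\|_{H^2}$ and $\|u\|_{L^4_{z,x}}$ are bounded in terms of $\|u(0)\|_{H^2}$ alone.*

*Proof.* Equation (4) bounds $u$ in $L^\infty_zH^1$ and in $L^4_{z,x}$. The planar Gagliardo–Nirenberg inequality $\|u\|_{p+2}^{p+2}\le C\|\nabla u\|_2^2\|u\|_p^p$ then bounds it in $L^p_{z,x}$ for $p=6,8,10,12$.

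Apply (17) to $\nabla u$, with $Y=C(|u|^2+|u|^4)$ and $r=0$. This bounds $\nabla u$ in $L^4_{z,x}$. Apply it next to the second derivatives, with the same $Y$ and $r=C(|u|+|u|^3)|\nabla u|^2\in L^{4/3}_{z,x}$. This gives the $H^2$ bound and global existence.

Now $u_z$ is bounded in $L^2$, so the integrable function $\|u(z)\|_4^4$ is Lipschitz and tends to zero. Interpolation with $H^2$ gives $\|u\|_\infty\to0$. ∎

*Proof of Theorem 1.* Let $\zeta_j$ and $\Psi_j$ be the images of $z_j$ and $S(z-z_j)\varphi_j$ under (8). Start with $\psi=\Psi_0$. For $j=1,\dots,n$ in turn, apply Lemma 3 in a thin layer ending at $\zeta_j$, with target $\Psi_j(\zeta_j)$.

Between the layers the control vanishes, and (13) coincides with (9). Choose the accuracy at $\zeta_j$ so that the free continuation stays within $\delta/4$ of $\Psi_j$ in $L^\infty$ up to $\zeta_{j+1}$. Errors do not accumulate, because Lemma 3 accepts any incoming field.

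With the control fixed, apply Lemma 2 with $\zeta_{\rm in}=0$, and take $v$ so large that $|U-U_v|\le\delta/4$. On $|x|\le2R$, the slice label in (12) is $\zeta+O(R/v)$. The control is compactly supported inside the layers, so for large $v$ the sheets vanish on this disc outside the layers. Since $\lambda\le2$, (6) follows. The input is

$$u(0,x)=\varphi_0(x)+e^{-i|x|^2/4T}\sum_ma_m\!\left(0,-\frac{m\cdot x}{2v|m|^2},y_m\right)e^{ivm\cdot x},\tag{18}$$

which equals $\varphi_0$ on $B$. This proves (a).

For (b), extend $\psi$ by zero to $[-T,0]$ and take $\zeta_{\rm in}=-T$. Then $U$ is bounded in $L^2\cap L^\infty$. By (8), $\|u_*\|_2\le C$ and $\|u_*\|_\infty\le C/(1+|z|)$ for $z\le0$. Hence $u_*\in L^4_{z,x}$ on this half-line. For bounded fields, $\|F(u)\|_{H^2}\le C\|u\|_\infty^2\|u\|_{H^2}$. The factor $\|u_*\|_\infty^2$ is integrable, so Gronwall's inequality bounds the $H^2$ norm for $z\le0$. Lemma 4 covers $z\ge0$. ∎

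*Proof of Theorem 2.* When the cluster is present, $|u|\ge q$ on $B$. By (3), each robust interval absorbs at least $P_*$. This proves the upper bound.

For the lower bound, use Theorem 1(b) as in the Corollary to obtain $u_*$ with a robust interval of length $L$ at tolerance $\varepsilon/2$. Put $P_1=\sup_z\|u_*\|_2^2$. Fix $K$ and, for a large spacing $\Lambda$, define

$$u_j(z)=\pm u_*(z-j\Lambda),\qquad u_{\rm app}=\sum_{j=1}^Ku_j,\qquad u(z)=S(z)u_{\rm app}(0).$$

Choose the signs successively so that each new cross term in $\|u_{\rm app}(0)\|_2^2$ is nonpositive. The input power is then at most $KP_1$.

By Theorem 1(b) and Lemma 4, both $u$ and $u_{\rm app}$ are bounded in $L^\infty_zH^2\cap L^4_{z,x}$, uniformly in $\Lambda$. Thus (17) applies to $e=u-u_{\rm app}$, with

$$Y=C_K(|u|^2+|u_{\rm app}|^2),\qquad r=C_K\sum_{i\ne j}|u_i|^2|u_j|.$$

Approximating $u_*$ in $L^4_{z,x}$ by compactly supported functions shows that $\|r\|_{L^{4/3}_{z,x}}\to0$ as $\Lambda\to\infty$. Therefore

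$$\|e\|_\infty\le C\|e\|_2^{1/2}\|e\|_{H^2}^{1/2}\to0,$$

uniformly in $z\ge0$.

Since $\|u_*(z)\|_\infty\to0$ at both ends, at any $z$ all the $u_j$ except possibly one are uniformly small. For large $\Lambda$, the $K$ shifted intervals are therefore robust, and $\sup|u|\le\sup|u_*|+1$. Also, $\|u\|_\infty\le\varepsilon$ at $z=0$ and at each $z=(j+\frac12)\Lambda$. ∎

*Proof of Theorem 3.* The rescaled field obeys

$$i\tilde u_z+\Delta\tilde u+|\tilde u|^2\tilde u-\mu^2(1-i\gamma_3)|\tilde u|^4\tilde u=0.$$

First set $\mu=0$, and repeat the proofs of Theorem 1(a) and the Corollary without the lens and with $\varphi_0=0$. The free segments exist, since each is either zero or a short evolution of $\Phi$. Lemma 1 is replaced by global existence for the one-dimensional cubic equation [12], and Lemma 2 is unchanged.

In Lemma 3, use $\langle|w|^2w\rangle=2\prod g_m$ and reverse the sign of $\phi$ in $f$. The source is now of order $\beta^3h^2=\beta^{3/2}$, while (15) becomes $C\beta^2h=C\beta^{5/4}$. Their ratio is the same as before, so the proof holds with $\tau\propto\beta^{-3/2}$.

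This gives a smooth Kerr solution on a finite range, with the required properties at tolerance $\varepsilon/2$. Keep its input fixed. By Gronwall's inequality, $\tilde u$ differs from it by $O(\mu^2)$ in $H^2$ on that range. Undoing the rescaling gives the stated bounds and leaves the power unchanged. ∎

## VI. CONCLUSION

In the lossy cubic-quintic model of Ref. [8], an annular cluster of any vorticity can be extinguished and restored any number of times, at chosen distances and without broadening. The input that does this has the form (18). The least power needed for $K$ cycles is of order $K$.

These are existence results for the model, and we have not estimated $\beta$, $v$, or $P_1$ numerically. Theorems 1 and 2 use sheets with intensities beyond the range over which (2) was fitted, and their tilts are not guaranteed to be paraxial for filaments of the measured size. Theorem 3 is free of both restrictions, at the price of broad filaments, weak loss, and a long sample. Optimizing the reservoir for a centimeter-scale CS$_2$ cell, and narrowing the gap between $P_*$ and $P_1$, remain open.
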